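# Breit–Wigner minibands and level statistics in the bad-metal phase of the Quantum Random Energy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-ergodic extended phase of the Quantum Random Energy Model is usually described through a heuristic mapping to the Rosenzweig–Porter ensemble. We prove that two central predictions of this mapping become exact in the thermodynamic limit. For every transverse field, in an explicit window of energy densities, the local density of states of a spin configuration converges to a Lorentzian and its survival probability to an exponential. We obtain the exponentially small width in closed form, including its prefactor. In an explicit part of the window we also prove that the level compressibility converges to the Rosenzweig–Porter crossover function. The proofs use neither the Forward-Scattering Approximation nor a tree approximation of the hypercube.

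## I. Introduction

Between a thermal phase and a many-body localized one there may lie a "bad metal", whose eigenstates are extended in Fock space without being ergodic [1]. Its standard model is the Rosenzweig–Porter (RP) ensemble [2], in which the levels form narrow minibands. For that ensemble non-ergodic delocalization and the Lorentzian profile of the eigenvectors are theorems [3], and the level compressibility on the miniband scale has been computed and conjectured to be universal [4]. These results rely on a dense random hopping matrix. In a spin system the hopping is sparse and deterministic.

The Quantum Random Energy Model (QREM) is the natural test case. Its mobility edge was first estimated within the Forward-Scattering Approximation (FSA) [5]. Biroli, Facoetti, Schiró, Tarzia and Vivo [6] combined the FSA, an RP mapping and a cluster cavity method, and found an intermediate phase with slow relaxation and a rigid spectrum. Faoro, Feigel'man and Ioffe [7] and Smelyanskiy *et al.* [8] used the free propagator to predict the mobility edge and the exponential order of the miniband width. Refs. [8,9] also identified the energy shifts and the equal contribution of different Hamming distances to the decay rate, both of which appear below. None of these derivations is rigorous, and they disagree about the phase boundaries. The RP description has also been questioned: recent simulations of the QREM give a level compressibility different from the RP one [10].

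The rigorous analysis of Manai and Warzel [11,12] concerns eigenstates near the spectral edges or outside the band of the transverse field. It does not reach the bad metal.

Here we derive the scaling limit of the minibands from the spin Hamiltonian. The main device is a filter that selects resonant configurations and depends analytically on their classical energies. Averaging it over one energy cancels the interference between decay channels, without any independence between resonances.

Section II defines the model and states the results. Section III separates the deep configurations from their background. Section IV establishes the golden rule, and Sec. V treats the level statistics. Section VI discusses the results and their limits. Two appendices contain the estimates on tunneling amplitudes.

## II. The model and the results

For $N$ spins the Hamiltonian is

$$H=U+T,\qquad U=\sum_iU_i|i\rangle\langle i|,\qquad T=\Gamma\sum_a\hat\sigma^x_a .$$

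The index $i$ runs over the $2^N$ corners of the hypercube. The $U_i$ are independent, with density $P(U)=e^{-U^2/N}/\sqrt{\pi N}$. The signs of $\Gamma$ and of the energy are immaterial, and we take both positive. With $G(z)=(H-z)^{-1}$, the self-energy is defined by $G_{ii}=1/(U_i-z-\Sigma_i)$.

Fix an energy density $0<\varepsilon<\Gamma$. Let $h(x)=-x\ln x-(1-x)\ln(1-x)$ and

$$m=\frac\varepsilon\Gamma,\qquad s=h\Big(\frac{1-m}2\Big),\qquad I=\ln2-s,\qquad x_c=\frac{1-\sqrt{1-m^2}}2 .$$

We work in the window

$$h(x_c)<I+2\varepsilon^2<\ln 2. \tag{1}$$

The right inequality says that $\varepsilon<\varepsilon_c$, where $\varepsilon_c$ solves $s=2\varepsilon^2$ and is the mobility edge predicted in [7,8]. The left inequality holds at $\varepsilon_c$. Hence, for every $\Gamma$, the window contains an interval ending at $\varepsilon_c$. Define $x_*\in(x_c,\frac12)$ by $h(x_*)=I+2\varepsilon^2$.

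For $E=N\varepsilon+O(1)$ put

$$\bar E=E-\frac1{2\varepsilon},\qquad \kappa=\frac{N-\bar E/\Gamma}2,\qquad p=P\Big(E-\frac{\Gamma^2}\varepsilon\Big),$$

$$A(x)=\frac{\pi\,2^{-N}}{2\Gamma^2\sin^2\pi\kappa}\binom N\kappa\arcsin\frac{1-2x}{\sqrt{1-m^2}},\qquad \boxed{\gamma(E)=\pi pE^4A(x_*)} \tag{2}$$

The binomial coefficient is defined through the Gamma function. Note that $\gamma=e^{-N(I+\varepsilon^2)+o(N)}$ away from integer $\kappa$. Let $J=[N\varepsilon,N\varepsilon+1]$.

**Theorem 1 (golden rule).** *Assume (1) and fix a configuration $i$. The following limits hold in probability as $N\to\infty$.*

*(a) If $E$ is uniform on $J$ and independent of the disorder, then, locally uniformly in $\operatorname{Im}\zeta>0$,*

$$\gamma^{-1}\big[\Sigma_i(E+\gamma\zeta)-\operatorname{Re}\Sigma_i(E+\mathrm i\gamma)\big]\to\mathrm i .$$

*(b) Condition on $U_i+\Gamma^2/\varepsilon\in J$ and evaluate $\gamma$ at this energy. The spectral measure of $|i\rangle$, suitably centered and measured in units of $\gamma$, converges weakly to $dx/[\pi(1+x^2)]$. In particular, for every $t$,*

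$$|\langle i|e^{-\mathrm iHt/\gamma}|i\rangle|^2\to e^{-2|t|}.$$

The second result involves the tunneling action

$$S(x)=\int_0^{\min(x,x_c)}\operatorname{arccosh}\frac m{2\sqrt{y(1-y)}}\,dy .$$

It is concave. Moreover $S(x_c)=I/2$, because both sides vanish at $m=0$ and have $m$-derivative $\frac12\operatorname{artanh}m$. Let $x_1<\frac12$ solve $S(x_1)+\frac12h(x_1)=\frac14(I+\varepsilon^2)$. We shall require

$$s-2\varepsilon^2<\theta:=\min\{\tfrac12(I-\varepsilon^2),\,2S(x_1)\}. \tag{3}$$

For $\Gamma\le1/\sqrt2$, which includes all the fields considered in [6], we have $I>m^2/2\ge\varepsilon^2$ and so $\theta>0$. Then (1) and (3) hold together on an interval ending at $\varepsilon_c$.

**Theorem 2 (level compressibility).** *Assume (1) and (3), and fix $\xi>0$. Let $\mathcal L$ be the number of eigenvalues in $[E,E+\omega]$, where $\omega=2\xi\gamma(E)$, and let a bar denote the disorder average. Then, in Lebesgue measure on $J$, we have $\overline{\mathcal L}/(2^Np\,\omega)\to1$ and*

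$$\frac{\overline{\mathcal L^2}-\overline{\mathcal L}^{\,2}}{\overline{\mathcal L}}\to\chi(\xi)=\frac2\pi\arctan\xi-\frac{\ln(1+\xi^2)}{\pi\xi}. \tag{4}$$

The function $\chi$ is the RP crossover function of Ref. [4].

## III. Deep configurations on the hypercube

### A. Conventions

Fix $c_0>0$ and a reference energy $E_0=N\varepsilon+O(1)$ with $|\sin\pi\kappa|\ge c_0$. This excludes a subset of $J$ of measure $O(c_0)$, and $c_0\to0$ at the end. All estimates are uniform in $E_0$, at which we evaluate $p$, $\gamma$ and $\bar E$.

We choose a small $\alpha>0$, then a much smaller $\delta>0$, and then let $N\to\infty$. Put

$$W_1=e^{-\sqrt\delta N},\qquad W_2=e^{\alpha N}\gamma,\qquad \eta=\lambda\gamma,$$

with $\lambda>0$ fixed. The energy $E$ is uniform in the cell $[E_0,E_0+W_1]$, and

$$z=E+\mathrm i\eta,\qquad z_1=E_0+\mathrm iW_1,\qquad z_2=E+\mathrm iW_2 .$$

The symbol $\mathbb E$ averages over $E$ and the disorder, and $\mathbb E_j$ over $U_j$ alone. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $N$. We write $X\prec Y$ if $X\le e^{C\sqrt\delta N}Y$ for large $N$, with $C$ independent of $\delta$. "Exponentially small" refers to a rate independent of $\delta$, so it absorbs the factors hidden in $\prec$.

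We use the standard rank-one identities [13]. The number $\beta_j(\zeta)=\zeta+\Sigma_j(\zeta)$ and the vector $u_j(\zeta)=G|j\rangle/G_{jj}$ do not depend on $U_j$, and

$$\operatorname{Im}\beta_j=\|u_j\|^2\operatorname{Im}\zeta,\qquad \beta_j(\zeta)-\beta_j(\zeta')=(\zeta-\zeta')\,u_j(\zeta)^Tu_j(\zeta'). \tag{5}$$

As a function of $U_j$, $\pi^{-1}\operatorname{Im}G_{jj}$ is a Cauchy probability density. With $\hat u_j=u_j/\|u_j\|$, any change of $U_j$ changes $G(\zeta)$ by

$$a\,\hat u_j\hat u_j^T,\qquad |a|\le2/\operatorname{Im}\zeta. \tag{6}$$

### B. The background

Call $j$ *deep* if $|U_j|>(\varepsilon-\delta)N$. Replace each deep energy by an independent sample conditioned not to be deep, and call the result $U^0$. It is independent of the positions and energies of the deep sites. Put

$$\Delta=U-U^0,\qquad R(\zeta)=(U^0+T-\zeta)^{-1},\qquad R_{jj}=\frac1{U_j^0-\beta_j^0}.$$

Let $1_d$ and $1_{\ge d}$ project on the sites at Hamming distance $d$, or at least $d$, from $i$. Given $x<\frac12$, the *far* sites are those at distance between $xN$ and $(1-x)N$. The others are *near*.

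**Lemma 1.** *For every $L$ there is an event $\Omega$, determined by $U^0$, with $\mathbb P(\Omega^c)\le e^{-LN}$ and the following properties. On $\Omega$, for all $i,d$ and all $\zeta$ in a disc of fixed radius about $E_0$,*

$$\|R\|\lesssim1,\qquad \|1_{\ge1}R|i\rangle\|\lesssim N^{-3/2},\qquad \|1_{\ge d}R|i\rangle\|\le e^{-NS(d/N)+O(\delta)N}, \tag{7}$$

*and $\beta_i^0=\zeta+O(1)$. In probability, $\beta_i^0=\zeta-\Gamma^2/\varepsilon+o(1)$. Finally, if $g=(T-\bar E)^{-1}|i\rangle$ and $x_c<x<\frac12$, then*

$$\|1_{\rm far}\,g\|^2\sim A(x),\qquad \|1_{\rm far}\,g\|_\infty\le e^{-N[I+h(x)]/2+o(N)}, \tag{8}$$

$$\mathbb E\|1_{\rm far}(R(z_1)|i\rangle-g)\|^2=o(A(x)). \tag{9}$$

The proof is in the appendices. We use $\Omega$ only when $\operatorname{Im}\zeta\ge e^{-2N}$, so resolvents are at most exponentially large. Taking $L$ large makes the contribution of $\Omega^c$ negligible, and we omit it. The same applies to the event $\max_j|U_j|>LN$.

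### C. Near and far resonances

The resolvent identity gives

$$G|i\rangle=R|i\rangle-Gf_i-r_i,\qquad f_i=\Delta1_{\rm far}R|i\rangle,\qquad r_i=G\Delta1_{\rm near}R|i\rangle. \tag{10}$$

Let $\mu=h/2-S$. It increases on $(0,\frac12)$, because $m<1$ and $h'(x)/2=\operatorname{arccosh}[1/(2\sqrt{x(1-x)})]$. Also $\mu(x_*)=\varepsilon^2$.

**Lemma 2.** *Let $0<x<\frac12$. Take $\zeta=E+\mathrm iy$ with $e^{-2N}\le y\le W_1$, or $\zeta=z_1$ and $y=W_1$. Then*

$$\mathbb E\,y\|Gf_i\|^2\prec p\,e^{-2NS(x)},\qquad \mathbb E\|r_i\|\prec p\,e^{N\mu(x)}\big(1+\sqrt{\gamma/y}\big).$$

*Proof.* For a vector $w$ that does not depend on $E$, the spectral theorem gives

$$\mathbb E\,y\|G(\zeta)w\|^2\le\pi W_1^{-1}\,\mathbb E\|w\|^2. \tag{11}$$

Expand $1_{\rm far}R(\zeta)|i\rangle$ in powers of $\zeta-z_1=O(W_1)$, and bound the coefficients by (7) and Cauchy's estimate. Since $\mathbb E[\Delta_j^2|U^0]\le e^{O(\delta)N}p$, applying (11) to each term proves the first bound.

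For the second we use a resampling bootstrap of the kind familiar from fractional-moment proofs of localization [13]. By (7) and Cauchy–Schwarz on each shell, $\sum_{i\text{ near }j}|R_{ji}|\prec e^{N\mu(x)}$. Elementary integration gives

$$\mathbb E_j\frac{|U_j|1_{j\ \rm deep}}{|U_j-\beta_j|}\prec\frac p{N+|\beta_j|}\lesssim p\,\mathbb E_j\frac1{|U_j-\beta_j|}. \tag{12}$$

Put $Z=\mathbb E\|G|j\rangle\|$, which does not depend on $j$. Multiplying (12) by $\|u_j\|$ yields $\mathbb E|\Delta_j|\|G|j\rangle\|\prec pZ$. Summing $\|r_i\|$ over $i$ then gives $\mathbb E\|r_i\|\prec pe^{N\mu(x)}Z$.

For $x=x_*-\alpha>x_c$ the coefficient of $Z$ is exponentially small. Equation (10) therefore implies $Z\prec1+\sqrt{\gamma/y}$. ∎

Until Sec. V we keep $x=x_*-\alpha$.

**Lemma 3.** *Outside an event of exponentially small probability, $G_{jj}(z)-R_{jj}(z)$ and $\|(G-R)(z_a)|j\rangle\|$, $a=1,2$, are exponentially small, and*

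$$\operatorname{Im}\beta_j(z)=o(W_2),\qquad \beta_j(z)-\beta_j(z_a)=(1+o(1))(z-z_a). \tag{13}$$

*Proof.* Let $z_3=E+\mathrm ie^{\alpha N/2}\gamma$. By Lemma 2 and Markov's inequality, $\|(G-R)|j\rangle\|$ is exponentially small at $z_1,z_2,z_3$, and $\|G(z)|j\rangle\|\le e^{\alpha N/8}$. Since $|R_{jj}|$ is of order $1/N$, (7) gives $u_j=|j\rangle+o(1)$ at those three points.

The resolvent identity makes $G_{jj}(z)-G_{jj}(z_3)$ exponentially small. Thus $\|u_j(z)\|\lesssim Ne^{\alpha N/8}$. Now apply (5), first to $(z,z_3)$ and then to $(z_3,z_a)$. ∎

At the coarse resolution $W_1$, the deep sites behave as isolated impurities. Let $G^0$ be the diagonal matrix with entries $G^0_j=1/(U_j-\beta_j^0(z_1))$.

**Lemma 4.** *Fix $n\ge1$. The ratio*

$$\mathbb E\big[\Delta_j^2|W_1G_j^0|^{2n}\,\big|\,U^0\big]\big/(E_0^2pW_1) \tag{14}$$

*is bounded on $\Omega$ and tends in probability to $c_n=\int(1+t^2)^{-n}dt$. Only energies $U_j=E_0-\Gamma^2/\varepsilon+o(1)$ contribute to the limit. If the vector $q$ is determined by $U^0$, then on $\Omega$*

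$$\mathbb E\big[\|(W_1G(z_1))^n\Delta q-(W_1G^0)^n\Delta q\|^2\,\big|\,U^0\big]\lesssim NpW_1\|q\|^2. \tag{15}$$

*Proof.* By (5) and (7), $\operatorname{Im}\beta_j^0\sim W_1$. The probability $P_{\rm d}$ of being deep is $O(pe^{2\varepsilon\delta N})$. Hence the region $|U_j-\beta_j^0|>1$ contributes $O(P_{\rm d}W_1/p)=o(1)$ to (14). In the remaining region, rescale $U_j-\operatorname{Re}\beta_j^0$ by $W_1$ and use Lemma 1.

Now let $w$ be supported on the deep sites, with $w_j$ a function of $U^0$ and $U_j$. Put $w'_j=G_j^0w_j/R_{jj}$, and let $R^{\rm o}$ be the off-diagonal part of $R(z_1)$. Then $(H-z_1)Rw'=w+\Delta R^{\rm o}w'$, so

$$G(z_1)w-G^0w=(1-G(z_1)\Delta)R^{\rm o}w'.$$

Condition on $U^0$. The entries of $w'$ are independent, and $\|\mathbb Ew'\|^2\le P_{\rm d}\,\mathbb E\|w'\|^2$. By (7),

$$\mathbb E\|R^{\rm o}w'\|^2\lesssim(N^{-3}+P_{\rm d})\,\mathbb E\|w'\|^2\lesssim N^{-1}\mathbb E\|G^0w\|^2 .$$

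Since $\Delta_j$ is independent of $(R^{\rm o}w')_j$, the term containing $G\Delta$ is smaller in mean square by a factor $\prec p$. Apply this estimate to $w=(W_1G^0)^l\Delta q$ for $0\le l<n$. Both $W_1G$ and $W_1G^0$ are contractions, so telescoping gives (15). ∎

## IV. The golden rule

### A. An analytic filter

Let $k_j=E_0^2g_j$ if the distance from $j$ to $i$ lies between $(x_*+\sqrt\alpha)N$ and $(1-x_*-\sqrt\alpha)N$, and let $k_j=0$ otherwise. By (8),

$$\pi p\|k\|^2=(1+O(\sqrt\alpha))\gamma,\qquad \|k\|_\infty\le e^{-c\sqrt\alpha N}\gamma, \tag{16}$$

with constants independent of $\alpha$ and $\delta$.

Let $0\le\varphi\le1$ be a smooth bump of fixed shape and unit width, equal to one near $E_0-\Gamma^2/\varepsilon$. Choose $n$ so that $W_1^n\le e^{-20N}$, and define the filters

$$\nu_a(j)=\varphi(U_j)\,\big[(z-z_a)G_{jj}(z_a)\big]^n,\qquad a=1,2 .$$

They satisfy $|\nu_a(j)|\lesssim\varphi(U_j)$, and $P\lesssim p$ on the support of $\varphi$.

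By Lemmas 1 and 3, with probability tending to one the Cauchy density $\pi^{-1}\operatorname{Im}G_{jj}(z)$ concentrates on values of $U_j$ at which $\nu_a(j)=1+o(1)$ and $P(U_j)\sim p$. The bounded variable

$$a_j(\nu)=(\pi p)^{-1}\mathbb E_j\big[|\nu(j)|^2\operatorname{Im}G_{jj}(z)\big]$$

therefore satisfies

$$a_j(\nu_2)\to1,\qquad a_j(\nu_1-\nu_2)\to0\qquad\text{in }L^1. \tag{17}$$

The next lemma removes the interference terms.

**Lemma 5.** *Let $v_j=k_j\nu(j)$, with $\nu=\nu_2$ or $\nu=\nu_1-\nu_2$. If $|Y_j|\le1$ and $Y_j$ does not depend on $U_j$, then*

$$\sum_j\sum_{l\ne j}\mathbb E\big[Y_j\,v_j\,G_{jl}(z)\,v_l^*\big]=o(\gamma).$$

*Proof.* A superscript $j$ will denote evaluation at $U_j=0$. First replace $v_l$ by $v_l^j$. Since $G_{jl}=G_{jj}u_j(l)$, the average over $U_j$ then involves only the integrals

$$(z-z_a)^n\int\frac{\varphi(U)P(U)\,dU}{(U-\beta_j(z_a))^n\,(U-\beta_j(z))}.$$

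All poles lie in the upper half-plane. Each integral is an $n$th divided difference of the Cauchy transform of $\varphi P$. The $n$th derivative of this transform is uniformly bounded in the half-plane, so the integral is $O(1)$. The factor $W_1^n$ makes the whole double sum negligible.

It remains to bound the error of the replacement. By (6),

$$|\nu(l)-\nu^j(l)|\lesssim\varphi(U_l)\sum_a|\hat u_j(l;z_a)|^2 .$$

Let $\ell_j\le2$ be the sum of the right side over $l\ne j$. It does not depend on $U_j$. Its mean is exponentially small: by Lemma 3, $G(z_a)|j\rangle$ is exponentially close to $R|j\rangle$, which has norm at least $c/N$ and is independent of the deep sites.

The averaged error has the form $\sum_{j,l}|k_j||k_l|K_{jl}$, with $K\ge0$ invariant under translations of the hypercube. By the Schur test and (12), it is at most a constant times

$$\|k\|^2\,\mathbb E\big[\varphi(U_j)\|G(z)|j\rangle\|\,\ell_j\big]\prec p\|k\|^2\,\mathbb E\big[\|G(z)|j\rangle\|\,\ell_j\big].$$

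Insert (10). Its first two terms have mean square $\prec1$, and the third has exponentially small mean. The last expectation is thus exponentially small. ∎

**Lemma 6.** *For $v=k\nu_2$, we have $\eta\|G(z)v\|^2=\pi p\|k\|^2+o(\gamma)$ in probability.*

*Proof.* Use energy units in which $\gamma=1$, so that $W_2=e^{\alpha N}$. Put $F=\eta\|Gv\|^2=\operatorname{Im}\sum_jv_j(Gv^*)_j$.

By (6), $\|v-v^j\|\lesssim\|k\|_\infty$. Also $\mathbb E_j|\nu_2(j)|^2\lesssim pW_2$. Hence $\mathbb E\|v\|^2\lesssim W_2$ and

$$\mathbb E\|v\|^4\lesssim\sum_j\mathbb E\big[|v_j|^2(1+\|v^j\|^2)\big]\lesssim W_2^2. \tag{18}$$

Again by (6),

$$|F-F^j|\lesssim D_j:=(1+\|v^j\|)\big(\|k\|_\infty+|\hat u_j(z)^Tv^j|\big).$$

The variable $D_j$ does not depend on $U_j$, and it is comparable to the same expression with $v$ in place of $v^j$. We have

$$|v_j|\lesssim W_2\|k\|_\infty\|G(z)|j\rangle\|,\qquad \|G|j\rangle\|\,|\hat u_j^Tv|=|(Gv)_j|,$$

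where the first bound uses $\|G(z_2)|j\rangle\|\le\|G(z)|j\rangle\|$. For any random vector $w$ with $\|w\|\lesssim\|v\|$, Cauchy–Schwarz now gives

$$\mathbb E\sum_j|v_j||w_j|D_j\lesssim W_2\|k\|_\infty\,\mathbb E(1+\|v\|)^3\to0. \tag{19}$$

The limit follows from (16) and (18), since $\sqrt\alpha\gg\alpha$.

Let $F_0=\pi p\|k\|^2$ and $Y=\tanh(F-F_0)$. By (19) with $w=Gv^*$, we may replace $Y$ by $Y^j$ in the $j$th term of $\mathbb E[FY]$. Lemma 5 then yields

$$\mathbb E[FY]=\pi p\sum_jk_j^2\,\mathbb E[a_jY^j]+o(1).$$

Replacing $Y^j$ by $Y$ costs at most a constant times

$$\pi p\sum_jk_j^2\,\mathbb E[a_jD_j]=\sum_j\mathbb E\big[|v_j|^2D_j\operatorname{Im}G_{jj}\big],$$

which tends to zero by (19) with $w=v$. With (17), we conclude that $\mathbb E[(F-F_0)\tanh(F-F_0)]\to0$. ∎

### B. Proof of Theorem 1

Define the norm $[w]^2=\mathbb E\,\eta\|G(z)w\|^2/\gamma$. We pass from $E_0f_i$ to $k\nu_2$ in three steps.

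*Step 1.* Replace $R(z)$ by $R(z_1)$ in $f_i$. By the expansion in Lemma 2, the squared error is at most $W_1e^{O(\delta)N}=o(1)$.

If $w$ does not depend on $E$, the resolvent identity and (11) give $[w]^2\le CW_1\mathbb E\|G(z_1)w\|^2/\gamma$, with $C$ absolute. Lemma 4 with $n=1$ turns this into $[\Delta q/E_0]^2\lesssim p\,\mathbb E\|q\|^2/\gamma$. For deterministic $q$ the constant is absolute, by the limit of (14). Using (9) and then (8), we obtain

$$[E_0f_i-\Delta k/E_0]^2\le O(\sqrt\alpha)+o(1),$$

with a constant independent of $\delta$.

*Step 2.* Apply to $\Delta k/E_0$ the identity

$$G(z)=\sum_{l=1}^n(z-z_1)^{l-1}G(z_1)^l+G(z)(z-z_1)^nG(z_1)^n .$$

The finite sum produces a vector of mean square $\prec\gamma$, which is negligible. Lemma 3 gives $\beta_j(z_1)-\beta_j^0(z_1)=o(W_1)$ in probability. Together with Lemma 4 and bounded convergence, this shows that the vector with entries

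$$\big((W_1G(z_1))^n\Delta k/E_0\big)_j-k_j\varphi(U_j)\big(W_1G_{jj}(z_1)\big)^n$$

has mean square $o(pW_1\|k\|^2)$. It does not depend on $E$, so (11) gives $[\Delta k/E_0-k\nu_1]=o(1)$.

*Step 3.* Lemma 5 with $Y_j=1$, together with (17), gives $[k\nu_1-k\nu_2]=o(1)$.

By (5), $\operatorname{Im}\Sigma_i=\eta\|1_{\ge1}G|i\rangle\|^2/|G_{ii}|^2$. In (10), the vector $r_i$ and the $i$th component of $Gf_i$ are exponentially small in probability. Also $E_0G_{ii}\to-1$ and $E_0\|1_{\ge1}R|i\rangle\|\to0$. Therefore

$$\sqrt{\operatorname{Im}\Sigma_i(z)}=(1+o(1))\sqrt\eta\,\|G(z)E_0f_i\|+o(\sqrt\gamma).$$

Combine the three steps with Lemma 6 and (16), and let $\alpha\to0$. For $E$ uniform on $J$ and every $\lambda>0$, we get $\operatorname{Im}\Sigma_i(E+\mathrm i\lambda\gamma)/\gamma\to1$.

A shift of $E$ by $O(\gamma)$ changes its law in each cell by $o(1)$ in total variation. The positive harmonic functions $\operatorname{Im}\Sigma_i(E+\gamma\zeta)/\gamma$ thus converge to one at every point. By Harnack's inequality they converge locally uniformly, and so do their normalized harmonic conjugates. This proves (a). The same argument applies on any interval of length $1/N$ around $E_0$.

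For (b), take an interval $J'\subset J$ of fixed length on which $|\sin\pi\kappa|\ge c_0$, and a constant $\eta$ comparable to $\gamma$ on $J'$. Consider the measure

$$\pi^{-1}\operatorname{Im}G_{ii}(E+\mathrm i\eta)\,1_{J'}(E)\,dE\,dU_i$$

times the law of the other energies. Integrating out $U_i$ leaves Lebesgue measure times that law, so (a) holds under this measure. Moreover $X=(U_i-\operatorname{Re}\beta_i(E+\mathrm i\eta))/\gamma$ is tight, and $U_i=E-\Gamma^2/\varepsilon+o(1)$. It follows that

$$\gamma\,G_{ii}(E+\gamma\zeta)-\frac1{X-\zeta-\mathrm i}\to0,$$

which is the asserted convergence of the spectral measure.

Integrating out $E$ instead leaves a density at most one, of total mass $|J'|$, concentrated on $J'-\Gamma^2/\varepsilon$ up to $o(1)$. This density therefore tends to one there in $L^1$. The conditioned Gaussian law of $U_i$ has bounded density, and (b) follows. ∎

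## V. Level statistics

We now prove Theorem 2. In this section $E$ is uniform on an interval of length $1/N$, made up of cells, on which $p$ and $\gamma$ are asymptotically constant. Put $\varrho=2^Np$ and $y_0=e^{\alpha N}\sqrt\gamma$. By (3), $y_0=o(p)$ for small $\alpha$. Note that $\varrho\gamma=e^{N(s-2\varepsilon^2)+o(N)}\to\infty$.

### A. The density of states

Apply $G^n=R^n-\sum_{l=1}^nG^l\Delta R^{n+1-l}$ to $W_1^n|i\rangle$ at $z_1$. By Lemma 4 and (7), only the term $(W_1G)^n\Delta R_{ii}|i\rangle$ contributes at leading order. Hence

$$\mathbb E\|(W_1G(z_1))^n|i\rangle\|^2\sim c_n\,pW_1 .$$

Integrate this relation over $E_0$. The mean spectral measure of an interval of length much larger than $W_1$, away from integer $\kappa$, is at most $(1+o(1))\int p\,dE$. The spectrum at distance of order one contributes $O(y)$ to $\operatorname{Im}G_{ii}(E+\mathrm iy)$. Thus, uniformly for $0<y\le y_0$,

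$$\mathbb E\operatorname{Im}G_{ii}(E+\mathrm iy)\le(\pi+o(1))\,p. \tag{20}$$

Let $\mathcal C(\beta)=\int P(U)(U-\beta)^{-1}dU$, so that $\mathbb E_jG_{jj}=\mathcal C(\beta_j)$. It obeys $|\mathcal C|\lesssim1$ and $|\mathcal C'(\beta)|\lesssim(1+|\beta|^2)^{-1}$. Lemmas 1 and 3 give $\operatorname{Im}\mathcal C(\beta_j(z))\ge(\pi-o(1))p$ in probability. With (20), this implies

$$\operatorname{Im}\mathcal C(\beta_j(z))/(\pi p)\to1\quad\text{in }L^1. \tag{21}$$

### B. A covariance identity

Put $\Theta=\operatorname{Tr}G$ and $Q=\sum_j\mathcal C(\beta_j)$. By the Schur formula for $\det(H-\zeta)$, the difference $\Theta-\beta_j'G_{jj}$ does not depend on $U_j$. Consequently the bilinear disorder covariance satisfies

$$\operatorname{Cov}\big(\Theta(\zeta)-Q(\zeta),\Theta(\tilde\zeta)\big)=\sum_j\overline{\beta_j'(\tilde\zeta)\,\operatorname{Cov}_j\big(G_{jj}(\zeta),G_{jj}(\tilde\zeta)\big)}, \tag{22}$$

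where $\operatorname{Cov}_j$ refers to $U_j$ alone. Condition (3) makes the fluctuations of $Q$ negligible. Write $\operatorname{sd}(X)^2=\mathbb E|X-\overline X|^2$.

**Lemma 7.** *Uniformly for $0<y\le\gamma$, $\operatorname{sd}Q(E+\mathrm iy)=o(\sqrt{\varrho/y})$.*

*Proof.* For $y<e^{-2N}$ it suffices that $|Q|\lesssim2^N$. For larger $y$ we start from $y_0$ and integrate $Q'$.

At fixed $U_l$, the quantity $\mathcal C(\beta_l)=\mathcal C(U_l-1/G_{ll})$ is Lipschitz in $G_{ll}$, with constant $O(1+U_l^2)$. Resampling $U_j$ therefore changes $Q$ by $\prec\|G-\tilde G\|_1$, where $\tilde G$ is the new resolvent. This rank-one difference is bounded both by $2/y_0$ and by $|U_j-\tilde U_j|\,\|G|j\rangle\|\,\|\tilde G|j\rangle\|$. The Efron–Stein inequality and (20) give

$$\operatorname{sd}(Q(E+\mathrm iy_0))^2\prec\varrho/y_0^2=e^{-2\alpha N}\varrho/\gamma. \tag{23}$$

For $y\le y_0$, (5) implies $y|Q'|\prec\sum_j\min(1,y\|G|j\rangle\|^2)$. Insert (10) with $x=x_1$, and use $\min(1,t^2)\le t$ for the near term. Lemma 2 yields

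$$\mathbb E\,y|Q'|\prec2^N\big(y_0+pe^{-2NS(x_1)}+pe^{N\mu(x_1)}\sqrt{y_0}\big)\prec\varrho\,e^{-N(\theta-\alpha)}. \tag{24}$$

We also need high moments. The variable $X=y\operatorname{Im}\Theta=y^2\|G\|_{\rm HS}^2$ changes by at most 2 when one energy changes. From $G=R-G\Delta R$,

$$X\lesssim2^Ny^2+y\sum_{j\ \rm deep}U_j^2\operatorname{Im}G_{jj}.$$

Multiply by $X^{r-1}\le(X^j+2)^{r-1}$ and integrate the $j$th term over $U_j$. This gives $\mathbb EX^r\prec1+\varrho y\,\mathbb E(X+4)^{r-1}$. Hence every fixed $L^r$ norm of $y|Q'|$ is $\prec\varrho+1/y$.

Split $y|Q'|$ at the level $e^{\alpha N}(\varrho+1/y)$. Using (24) below this level and a high moment above it, we get

$$\mathbb E|yQ'|^2\prec e^{-N(\theta-2\alpha)}\varrho\,(\varrho+1/y).$$

By (3) and $\varrho\gamma\ge1$, this is an exponentially small multiple of $\varrho/\gamma+\varrho/y$. Integration from $y$ to $y_0$ costs a factor $O(N)$ in $L^2$. Together with (23), this proves the lemma. ∎

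### C. The crossover function

Take $\tilde\zeta=\zeta^*$ in (22). Since $|\beta_j'|\le\|u_j\|^2$, the right side has modulus at most $\overline{\operatorname{Im}\Theta}/y$. Equation (20) and Lemma 7 give

$$\operatorname{sd}\Theta(E+\mathrm iy)\le2\sqrt{\varrho/y},\qquad 0<y\le\gamma. \tag{25}$$

Next take $\eta=\lambda\gamma$ with $\lambda\le1$, and let $\zeta=E+t+\mathrm i\eta$ and $\tilde\zeta=E+t'\pm\mathrm i\eta$, with $t,t'\in[0,\omega]$. Writing $\beta=\beta_j(\zeta)$ and $\tilde\beta=\beta_j(\tilde\zeta)$,

$$\operatorname{Cov}_j\big(G_{jj}(\zeta),G_{jj}(\tilde\zeta)\big)=\frac{\mathcal C(\beta)-\mathcal C(\tilde\beta)}{\beta-\tilde\beta}-\mathcal C(\beta)\mathcal C(\tilde\beta).$$

For the upper sign this is $O(1)=o(p/\gamma)$. For the lower sign, Theorem 1(a) and (21) make it asymptotic to $2\pi\mathrm ip/[t-t'+2\mathrm i(\eta+\gamma)]$. Theorem 1(a) also gives $\beta_j'\to1$.

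These limits may be taken inside (22). Indeed, by Cauchy–Schwarz and Harnack's inequality for $\operatorname{Im}\beta_j$, each integrand is $\lesssim(|\operatorname{Im}\mathcal C(\beta)|+|\operatorname{Im}\mathcal C(\tilde\beta)|)/\eta$. After division by $p/\gamma$, this bound is uniformly integrable by (21).

Consider the smoothed count $\mathcal L_\eta=\pi^{-1}\int_0^\omega\operatorname{Im}\Theta(E+t+\mathrm i\eta)\,dt$. Up to errors $o(\varrho\gamma)$ in mean over $E$, we have shown that $\overline{\mathcal L_\eta}=\varrho\omega$ and

$$\operatorname{Var}\mathcal L_\eta=\frac\varrho\pi\int_0^\omega\!\!\int_0^\omega\frac{2(\eta+\gamma)\,dt\,dt'}{(t-t')^2+4(\eta+\gamma)^2}=\varrho\,\omega\,\chi\Big(\frac\xi{1+\lambda}\Big).$$

It remains to remove the smoothing. Direct integration for each eigenvalue gives Pleijel's identity

$$\mathcal L-\mathcal L_\eta=\frac1\pi\int_0^\eta\operatorname{Re}\big[\Theta(E+\mathrm iy)-\Theta(E+\omega+\mathrm iy)\big]dy .$$

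By (25), $\operatorname{sd}(\mathcal L-\mathcal L_\eta)\le C\sqrt{\varrho\eta}$. For one eigenvalue, the absolute difference between the sharp and smoothed counts has $E$-integral $O(\eta\ln(2+\omega/\eta))$. The density bound of Sec. V A then gives

$$\mathbb E|\mathcal L-\mathcal L_\eta|\le C\varrho\eta\ln(2+\omega/\eta)+o(\varrho\gamma).$$

The constants do not depend on $\lambda$. Letting $N\to\infty$ and then $\lambda\to0$ proves Theorem 2. ∎

## VI. Discussion and perspectives

Throughout the window (1), a classical configuration decays at the rate $2\gamma$, which is exponentially small and self-averaging. The factor $\sin^{-2}\pi\kappa$ in (2) modulates this rate with period $2\Gamma$ in the total energy. The arcsine counts the Hamming distances at which resonances exist, and it vanishes at $\varepsilon_c$.

The limiting spectral measure has no atoms, so no eigenstate retains a finite overlap with the initial configuration. For $\Gamma=0.2$, the value $\varepsilon=0.19$ satisfies (1), whereas the FSA places the localization transition at $\varepsilon\approx0.1585$ [6]. The FSA line is therefore not the mobility edge.

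The function (4) behaves as $\xi/\pi$ for small $\xi$ and tends to one for large $\xi$. The spectrum thus crosses over from rigid to Poisson-like number fluctuations on the same scale $\gamma$ that governs the dynamics. Where (1) and (3) hold, a deviation from the RP function such as that reported in [10] cannot persist as $N\to\infty$.

The theorems hold in measure in the energy and do not cover the whole phase diagram. When the left inequality in (1) fails, Ref. [8] predicts that the nearest resonances dominate, and a deterministic Lorentzian should not be expected. We have not proved localization beyond $\varepsilon_c$, or Wigner–Dyson statistics on the scale of the level spacing. Condition (3) serves only to control the remainder $Q$, and we expect that it can be removed.

## Appendix A: The free propagator

The semiclassical form of $g$ is known [7–9]. We derive it with its prefactor. The eigenvalues of $T$ are $\Gamma(N-2l)$. At distance $d=xN$, with $\bar m=\bar E/(N\Gamma)$, this gives

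$$g(d)=\frac{\mathrm i}{\Gamma(1-e^{-2\pi\mathrm i\kappa})}\int_0^\pi e^{\mathrm iN\bar mt}(\cos t)^{N-d}(-\mathrm i\sin t)^d\,dt .$$

Let $x$ lie in a compact subset of $(x_c,1-x_c)$, and put $r=\sqrt{4x(1-x)-\bar m^2}$. Move the contour to $\operatorname{Im}t=\frac12\operatorname{artanh}\bar m$.

On this line the logarithm of the modulus is strictly concave in $\cos(2\operatorname{Re}t)$. Its two maxima are the saddle points

$$\tan t=\frac{\mathrm i\bar m\pm r}{2(1-x)} .$$

On the vertical sides the modulus increases with the height $y$, since $(1-x)\tanh y+x\coth y>\bar m$. These sides are therefore exponentially subleading.

At a saddle the squared modulus is $e^{-N[I(\bar m)+h(x)]}$. The second derivative of the exponent has modulus $Nr\sqrt{(1-\bar m^2)/[x(1-x)]}$. The saddle-point and Stirling formulas give, uniformly in $x$,

$$\binom Nd g(d)^2=\Big(\frac\pi{2\Gamma\sin\pi\kappa}\Big)^2\,2^{-N}\binom N\kappa\,\frac{4\cos^2\vartheta_d+o(1)}{\pi Nr}. \tag{A1}$$

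Up to sign and multiples of $\pi$, the phase increment $\vartheta_{d+1}-\vartheta_d$ is $\arccos[m/(2\sqrt{x(1-x)})]+o(1)$. Hence $\cos^2\vartheta_d$ averages to $\frac12$, and summing (A1) proves (8).

A complex shift of $\bar E$ by $o(1)$ multiplies the integrand and the prefactor by $1+o(1)$. It therefore changes $1_{\rm far}\,g$ by a vector of squared norm $o(A)$.

## Appendix B: The disordered background

### 1. The gap

The separation of large energies and the concentration on polarized states follow the approach of Ref. [11].

Let $\Pi$ project on $|T|\ge N^{3/4}$, so that $\Pi_{jj}\le2e^{-c\sqrt N}$. We use the matrix Bernstein inequality [14]: independent centered Hermitian matrices of dimension $D$, norm at most $a$ and total variance at most $\sigma^2$ satisfy

$$\mathbb P\big(\|\textstyle\sum_j X_j\|>t\big)\le2D\,e^{-t^2/(2\sigma^2+2at/3)} .$$

Apply it to the centered terms of $\sum_j(U^0_j)^l\,\Pi|j\rangle\langle j|\Pi$ for $l=1,2,4$. Outside an event of superexponentially small probability,

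$$\|\Pi U^0\Pi\|\le N^{-2},\qquad \|\Pi((U^0)^2-N/2)\Pi\|\le N^{-2},\qquad \|(U^0)^2\Pi\|\lesssim N .$$

Let $\Lambda=\{j:|U_j^0|>\delta N/2\}$. Define $\Omega$ by the three bounds above and the condition that no site has more than $K$ neighbors in $\Lambda$. This condition fails with probability at most $2^N(2Ne^{-\delta^2N/4})^K$, so a large constant $K$ suffices.

Put $B=\Pi^\perp(U^0+T)\Pi^\perp$ and $V=\Pi^\perp U^0\Pi$. On $\Omega$,

$$\|B\|\le(\varepsilon-\delta)N+N^{3/4},\qquad V^\dagger V=(N/2)\Pi+o(1),\qquad \|BV\|\lesssim N^{5/4}.$$

For real $\zeta=N\varepsilon+O(1)$, write $(\zeta-B)^{-1}=\zeta^{-1}+\zeta^{-1}(\zeta-B)^{-1}B$. The Schur complement of $U^0+T-\zeta$ on the range of $\Pi$ is then

$$T-\zeta+\frac1{2\varepsilon}+O(N^{-1/4}).$$

It is invertible in a fixed neighborhood of $E_0$, because $|\sin\pi\kappa|\ge c_0$. Hence $\|R\|\lesssim1$ in a smaller disc.

### 2. Exponential decay

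We use an Agmon-type weighted estimate. The norm of $1_dT1_{d-1}$ is $b_d=\Gamma\sqrt{d(N-d+1)}$. Let $d_0\le N/2$ be the largest index with $2b_{d_0}\le(\varepsilon-\delta)N$. Define $\tau_d\ge0$ by

$$2b_d\cosh\tau_d=(\varepsilon-\delta)N,\qquad K_0\le d\le d_0,$$

and set $\tau_d=\tau_{K_0}$ for $d<K_0$. Put $\Phi(d)=\tau_1+\dots+\tau_d$.

On the ball of radius $d_0$, the Hermitian part $\tilde T$ of $e^\Phi Te^{-\Phi}$ has norm at most $(\varepsilon-\delta)N$. By the Schur test, $\|\tilde T1_\Lambda\|\le\Gamma\sqrt{KN}\cosh\tau_{K_0}$, which is below $\delta N/10$ for a large constant $K_0$. Splitting the ball into $\Lambda$ and its complement, we find $\operatorname{Re}\zeta-U^0-\tilde T\ge\delta N/4$.

The resolvent of the ball, conjugated by $e^\Phi$, therefore has norm $O(1/N)$. The resolvent identity across the boundary and $\|R\|\lesssim1$ give, for $l\le d_0$,

$$\|1_{\ge d}R1_{\le l}\|\lesssim e^{\Phi(l)}\big(N^{-1}e^{-\Phi(\min(d,d_0))}+e^{-\Phi(d_0)}\big). \tag{B1}$$

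Since $\Phi(\min(d,d_0))=NS(d/N)+O(\delta)N$, this proves (7).

Let $M_l$ be the supremum of $\|1_lR|i\rangle\|^2$ over $i$ and $\Omega$. For a small $\delta_0$, independent of $\delta$, (B1) also gives

$$M_l\lesssim N^{-2}\,l!\,\Big(\frac{1.1}{m^2N}\Big)^l,\qquad l\le\delta_0N. \tag{B2}$$

Write the equation $(U^0+T-\zeta)R|i\rangle=|i\rangle$ at $i$ and at its neighbors. Using (B2) for $l=1,2$, we obtain

$$\beta_i^0=\zeta-\Gamma^2\sum_{j\sim i}\frac1{\zeta-U_j^0}+O(N^{-1}).$$

This proves both statements about $\beta_i^0$.

### 3. The dressed tunneling amplitude

It remains to prove (9). Take $R=R(z_1)$ and define

$$\hat z=z_1+\tfrac N2\,\mathbb ER_{ii}=\bar E+o(1),\qquad \hat R=(T-\hat z)^{-1},\qquad \psi=\hat R|i\rangle .$$

Put $t_d=\|1_{\ge d}\psi\|^2$ for $d\le N/2$, and extend $t_d$ as a constant beyond.

*The exponential order of $t_d$.* We have $t_d=e^{-2NS(d/N)+o(N)}$. The upper bound is (B1) for $\hat R$, where $\delta$ is arbitrary. For the lower bound, note that $1_{>d}\psi$ is $\hat R$ applied to a source on shells $d$ and $d+1$, of norm $O(N\sqrt{t_d})$. Then (B1) bounds $t_{N/2}/t_d$ from above, and (A1) gives $t_{N/2}\ge e^{-NI-o(N)}$.

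*A convolution bound.* We claim that

$$M_l\,t_d\lesssim N^{-2}e^{-cl}\,t_{d+l}\qquad(d\ge l). \tag{B3}$$

The normalized radial components of $\psi$ obey $b_d\psi_{d-1}+b_{d+1}\psi_{d+1}=\hat z\psi_d$ for $d\ge1$. Thus $t_{d-1}\le(3+|\hat z|^2/b_d^2)t_d$ for $d\le N/2$. For $l\le\delta_0N$ and $d\ge l$ it follows that

$$t_d/t_{d+l}\le(1.1\,m^2N)^l\,l!/(2l)! .$$

With (B2) and $\binom{2l}l\ge2^l$, this gives (B3). For $l>\delta_0N$, use the exponential orders. Concavity gives $S(x)+S(y)-S(x+y)\ge2S(\delta_0)-S(2\delta_0)>0$ for $y\ge x\ge\delta_0$, which dominates the $O(\delta)$ loss.

*The variance.* Let $X=\max_d\mathbb E\|1_{\ge d}R|i\rangle\|^2/t_d$. A Gaussian restricted to an interval satisfies the Poincaré inequality with the Gaussian constant [15]. Therefore

$$\operatorname{Var}R_{ij}\le\tfrac N2\sum_{j'}\mathbb E\,|R_{ij'}|^2|R_{j'j}|^2 .$$

Sum over $j$ at distance at least $d$ from $i$. By homogeneity we may fix $j'$ instead of $i$. Bound the shorter of the two legs by $M_l$. Then (B3) gives

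$$\mathbb E\|1_{\ge d}(R-\mathbb ER)|i\rangle\|^2\lesssim NX\sum_lM_l\,t_{\max(l,d-l)}\lesssim\frac XN\,t_d. \tag{B4}$$

The same Poincaré inequality gives $\operatorname{Var}R_{jj}\lesssim N^{-3}$.

*The mean.* Gaussian integration by parts gives

$$(T-\hat z)\,\mathbb ER|i\rangle=|i\rangle+e,\qquad e_j=\tfrac N2\operatorname{Cov}(R_{jj},R_{ji})+O\big(e^{-cN}\mathbb E|R_{ji}|\big).$$

The last term comes from the endpoints of the truncation. To bound it, note that $R_{ji}$ depends on $U_j^0$ only through $1/(U_j^0-\beta_j^0)$, which varies by a bounded factor. By (B4), $\|1_{\ge d}e\|^2\lesssim XN^{-2}t_d$.

The vector $e$ is radial. Let $\mathsf s_l$ be the normalized uniform vector on shell $l$. For $l<d\le N/2$, the vector $1_{\ge l}\hat R\mathsf s_l$ is proportional to $1_{\ge l}\psi$, since both solve the same recurrence with the same condition at $N$. Thus

$$\|1_{\ge d}\hat R\mathsf s_l\|\le\sqrt{t_d/t_l}\;\|\hat R\mathsf s_l\| .$$

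On radial vectors $T$ has simple, equally spaced eigenvalues, so $\sum_l\|\hat R\mathsf s_l\|^2\lesssim1$. Treating $1_{\ge d}e$ with $\|\hat R\|\lesssim1$, we obtain

$$\|1_{\ge d}\hat Re\|\lesssim\frac{\sqrt{Xt_d}}N\Big(1+\sum_l\|\hat R\mathsf s_l\|\Big)\lesssim\sqrt{\frac{Xt_d}N}.$$

Together with (B4), this gives

$$\mathbb E\|1_{\ge d}(R|i\rangle-\psi)\|^2\lesssim\frac XN\,t_d. \tag{B5}$$

In particular $X\le2+CX/N$, so $X\le3$ for large $N$.

Finally, $t_{xN}\lesssim A(x)$ for $x_c<x<\frac12$. To see this, take a Lipschitz function $\phi$ of $d/N$ that rises from zero at $(x_c+x)/2$ to one at $x$. Then $\phi\psi=\hat R[T,\phi]\psi$. The commutator has norm $O(1)$ and is supported where (A1) applies. Equation (B5) and the last paragraph of Appendix A now give (9). ∎
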